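\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\let\Im=\undefined
\let\mod=\undefined
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\KGdim}{KGdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\umod}{\underline{mod}}

\newtheorem{lemma}{Lemma}[section]
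\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\title[The Krull--Gabriel dimension of perfect complexes]{The
Krull--Gabriel dimension of the category of perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Krull--Gabriel dimension of the category of perfect
complexes for every finite dimensional algebra over an algebraically
closed field. For a connected algebra it is at most two if the algebra
is derived discrete or piecewise hereditary of Euclidean type. In all
other cases it is infinite, even when ordinal values are allowed.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Lambda$ is a finite dimensional algebra over an
algebraically closed field $k$, and $\calD^b(\proj\Lambda)$ is its
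category of perfect complexes. For a triangulated category $\calT$ we
write $\Ab(\calT)$ for the abelian category of finitely presented
functors from $\calT$ to abelian groups.

An abelian category $\calC$ is filtered by Serre subcategories
$\calC_\alpha$, where $\calC_{-1}=0$, the objects of $\calC_{\alpha+1}$
are those of finite length in $\calC/\calC_\alpha$, and one takes unions
at limit ordinals. The Krull--Gabriel dimension $\KGdim\calC$ is the
least $\alpha$ with $\calC_\alpha=\calC$. We write $\KGdim\calC=\infty$
if no ordinal has this property.

Bobi\'nski and Krause \cite{BK} computed
$\KGdim\Ab(\calD^b(\proj\Lambda))$ for the derived discrete algebras of
Vossieck \cite{Vo}, and obtained the lower bound $2$ for all other
algebras. The derived discrete case was pursued by Arnesen, Laking,
Pauksztello and Prest \cite{ALPP}. Beyond that case, the closest results
we know concern modules over repetitive categories. Their
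Krull--Gabriel dimension is $0$, $2$ or $\infty$ provided that the
repetitive category is locally support-finite, by work of Pastuszak
\cite{Pa} and Jaworska-Pastuszak and Pastuszak \cite{JP}.

Here we replace the lower bound of \cite{BK} by the exact value, for
every algebra. The dimension for a product of algebras is the maximum
over the factors, so it suffices to treat connected algebras.

\begin{maintheorem}
Let $\Lambda$ be connected and put $\calC:=\Ab(\calD^b(\proj\Lambda))$.
\begin{enumerate}
\item If $\Lambda$ is piecewise hereditary of Dynkin type, then
$\KGdim\calC=0$.
\item If $\Lambda$ is any other derived discrete algebra, then
$\KGdim\calC$ is $1$ when $\gldim\Lambda=\infty$, and $2$ when
$\gldim\Lambda<\infty$.
\item If $\Lambda$ is piecewise hereditary of Euclidean type, then
$\KGdim\calC=2$.
\item In all remaining cases $\KGdim\calC=\infty$.
\end{enumerate}
\end{maintheorem}

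Parts (1) and (2) are quoted from \cite{BK}, and (3) is an easy
consequence of a theorem of Geigle \cite{Ge1}. The new assertion is (4).
We deduce it from Theorem~\ref{th:dg}, which classifies the proper
connective dg algebras whose perfect complexes have a Krull--Gabriel
dimension. As an application, Section~\ref{se:final} answers the
question posed at the end of \cite{BK}.

The proof has two parts. Sections~\ref{se:chains}--\ref{se:zigzags}
give criteria for the existence of dense chains of subfunctors. They are
modelled on the use of two bands through one vertex for non-domestic
string algebras \cite{Sch}, and on the string complexes arising from
matrix problems as in \cite{BD}. In Sections~\ref{se:quivers}
and~\ref{se:class} we take a category without dense chains apart by
silting reduction \cite{AI} and rebuild it one exceptional object at a
time; compare the treatment of one-point extensions in \cite{BL}. The
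graded quivers which appear were used by Kalck and Yang \cite{KY} to
describe gentle one-cycle algebras. A related classification, that of
derived discrete graded algebras, is due to Fushimi and Xing \cite{FX}.

\subsection*{Conventions}
We put $\Hom^n(X,Y):=\Hom(X,\Sigma^nY)$ and
$\Hom^*:=\bigoplus_n\Hom^n$, and write $|f|$ for the degree of a
homogeneous element. An object $E$ is \emph{exceptional} if
$\End^*(E)=k$. A set of objects is \emph{presilting} if $\Hom^n(U,V)=0$
for all its members $U$, $V$ and all $n>0$.

From Section~\ref{se:towers} on, $\calT$ is the perfect derived category
$\per A$ of a dg algebra $A$ with $\dim_kH^*A<\infty$. Thus $\calT$ is
Krull--Schmidt and all spaces $\Hom^*(X,Y)$ are finite dimensional. For
indecomposable $X$, the residue map is denoted by
$\eps\colon\End(X)\to k$. Thick subcategories carry the induced dg
enhancement, and $\simeq$ means quasi-equivalence of enhancements.

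\section{Dense chains}\label{se:chains}

For a morphism $f\colon X\to Z$ in an additive category, let $\Im H_f$
be the subfunctor of $H_X:=\Hom(X,-)$ consisting of the morphisms which
factor through $f$. These are the finitely generated subfunctors of
$H_X$. A \emph{dense chain} is an infinite set of such subfunctors of
some $H_X$ which is linearly and densely ordered by inclusion. A
category without a dense chain is called \emph{scattered}. Full additive
subcategories of a scattered category are scattered, since an inclusion
$\Im H_f\subseteq\Im H_g$ only says that $f$ factors through $g$.

The following fact is standard; see \cite[\S7.2]{Pr}.

\begin{lemma}\label{le:dense}
If a triangulated category $\calT$ has a dense chain, then
$\KGdim\Ab(\calT)=\infty$.
\end{lemma}

\begin{proof}
Put $\calC:=\Ab(\calT)$. Suppose that $G/F\in\calC_\alpha$ for some
members $F\subsetneq G$ of the chain, and choose them with $\alpha$
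minimal. Then $\alpha$ is neither $-1$ nor a limit ordinal. The members
between $F$ and $G$ remain distinct in $\calC/\calC_{\alpha-1}$, so
$G/F$ has infinite length there. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:wild}
If $\Gamma$ is a wild hereditary or a tubular algebra, then
$\calD^b(\mod\Gamma)$ has a dense chain.
\end{lemma}

\begin{proof}
The Krull--Gabriel dimension of the category of finitely presented
functors on $\mod\Gamma$ is $\infty$, by \cite{Ba} in the first case and
by \cite{Ge2,HP} in the second. Equivalently, $\mod\Gamma$ has a dense
chain \cite[\S\S7.2, 13.2]{Pr}.
\end{proof}

Our chains will be indexed by \emph{words}, that is, finite and possibly
empty sequences in the letters $0$ and $1$.

\begin{lemma}\label{le:tree}
Let a morphism $f_w\colon X\to Z_w$ be given for each word $w$, such
that $f_{w0}$ and $f_{w1}$ factor through $f_w$. Put
\[F_w:=\sum_{w=v1v'}\Im H_{f_{v0}},\]
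where the sum runs over the occurrences of the letter $1$ in $w$. If
$f_w\notin F_w(Z_w)$ for all $w$, then there is a dense chain.
\end{lemma}

\begin{proof}
With $G_w:=F_w+\Im H_{f_w}$ we have
\[F_w=F_{w0}\subsetneq G_{w0}=F_{w1}\subsetneq G_{w1}\subseteq G_w.\]
Hence $F_{w0v1}\subsetneq F_{w1}\subsetneq F_{w1v1}$ for all words $v$
and $w$. So the finitely generated functors $F_{w1}$ are ordered like
the numbers with binary expansion $0.w1$.
\end{proof}

\section{Towers of presilting objects}\label{se:towers}

We begin with two consequences of the nilpotency of the radical.

\begin{lemma}\label{le:nil}
Let $E$, $Y$ and $Y'$ be indecomposable objects of $\calT$.
\begin{enumerate}
\item Let $N\subseteq\Hom^*(Y,E)$ be an
$\End(E)$-$\End(Y)$-subbimodule and $c\in\Hom^*(Y,E)\setminus N$. If
$\varphi\in\End(E)$ and $\psi\in\End(Y)$ satisfy
$\varphi c-c\psi\in N$, then $\eps(\varphi)=\eps(\psi)$.
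\item Let $a\in\Hom^*(Y,E)$ and $a'\in\Hom^*(Y',E)$ be non-zero and
homogeneous. If $a$ lies in the span of $\End(E)a'\Hom^*(Y,Y')$ and $a'$
lies in the span of $\End(E)a\Hom^*(Y',Y)$, then $Y'$ is isomorphic to a
shift of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $g\mapsto\varphi g-g\psi$ on $\Hom^*(Y,E)/N$ is the
scalar $\eps(\varphi)-\eps(\psi)$ plus a nilpotent operator, and it is
not injective.

(2) Otherwise $a$ lies in the span of $\End(E)a\rad\End(Y)$, which
forces $a=0$.
\end{proof}

Fix a presilting set of indecomposable objects. A \emph{walk}
$(e_1,\ldots,e_n)$ consists of members $U_0,\ldots,U_n$ of this set and
non-zero, non-invertible homogeneous elements
$e_j\in\Hom^*(U_j,U_{j-1})$. Put
\[h_0:=0,\qquad h_j:=h_{j-1}+1-|e_j|,\qquad P_j:=\Sigma^{h_j}U_j.\]
The $h_j$ are strictly increasing, and we view $e_j$ as a morphism
$P_j\to\Sigma P_{j-1}$. The walk is \emph{admissible} if
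$e_{j-1}e_j=0$ for all $j$, and $\Hom(P_j,\Sigma^2P_i)=0$ whenever
$j\ge i+3$. The last space is $\Hom^d(U_j,U_i)$ with
\begin{equation}\label{eq:degree}
d=2-(j-i)+|e_{i+1}|+\dots+|e_j|.
\end{equation}
Note that $d\le 2-(j-i)$ and that $d<|e_l|$ for $i<l\le j$.

A \emph{tower} over the walk consists of $Z_0:=P_0$ and triangles
\[Z_{j-1}\to Z_j\xrightarrow{\pi_j}P_j\xrightarrow{\delta_j}
\Sigma Z_{j-1}\qquad(1\le j\le n)\]
with $(\Sigma\pi_{j-1})\delta_j=e_j$, where $\pi_0$ is the identity. We
write $\iota\colon P_0\to Z_n$ for the composite. These are Postnikov
towers of the kind familiar from weight structures \cite{Bo2}.

\begin{lemma}\label{le:tower}
Consider an admissible walk of length $n$.
\begin{enumerate}
\item Each tower over an initial part extends to a tower over the walk.
\item Let $(Z'_j)$ be a tower over a second walk, of length $n'\ge n$,
with $h_j\le h'_j$ for $j\le n$. For each $g\colon Z_n\to Z'_{n'}$
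there are $\gamma_j\colon P_j\to P'_j$, $0\le j\le n$, with
$g\iota=\iota'\gamma_0$ and $e'_j\gamma_j=(\Sigma\gamma_{j-1})e_j$.
\item The morphism $\iota$ is non-zero and $Z_n$ is indecomposable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Z_{-1}:=0$ and $\delta_1:=e_1$. For $j\ge2$, the obstruction to
finding $\delta_j$ is
$(\Sigma\delta_{j-1})e_j\colon P_j\to\Sigma^2Z_{j-2}$. Its composite
with $\Sigma^2\pi_{j-2}$ is $e_{j-1}e_j=0$. Hence it factors through
$\Sigma^2Z_{j-3}$, and $\Hom(P_j,\Sigma^2Z_{j-3})=0$.

(2) We have $\Hom(Z_i,P'_j)=0$ for $i\le n$ and $i<j$. So $g$ lifts to
$g_n\colon Z_n\to Z'_n$, and descending induction gives morphisms of
triangles $(g_{j-1},g_j,\gamma_j)$. Put $\gamma_0:=g_0$.

(3) The map $P_0\to Z_1$ is non-zero, as $e_1$ is not a split
epimorphism. For $j\ge2$ we have $\Hom(P_0,\Sigma^{-1}P_j)=0$, so
$\Hom(P_0,Z_{j-1})\to\Hom(P_0,Z_j)$ is injective. Thus $\iota\ne0$. Now
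apply the construction in (2) to $g\in\End(Z_n)$. The scalars
$\eps(\gamma_j)$ coincide by Lemma~\ref{le:nil}(1). If they are
non-zero, then $g$ is invertible, and otherwise $1-g$ is invertible. So
$\End(Z_n)$ is local.
\end{proof}

\begin{lemma}\label{le:walks}
Let $c_0$ and $c_1$ be walks which start and end at $U$, with first
terms $e$ and $e'$ respectively. Suppose that all concatenations of
copies of $c_0$ and $c_1$ are admissible, that $|e|\ge|e'|$, and that
$\gamma e$ does not factor through $e'$ for any automorphism $\gamma$ of
$U$. Then $\calT$ has a dense chain.
\end{lemma}

\begin{proof}
Each word $w$ determines a concatenation of $c_0$ and $c_1$. Choose
towers over these walks, compatibly with passing to initial parts, and
let $f_w\colon U\to Z_w$ be the morphism $\iota$ into the last object.

Let $w=v1v'$, let $r$ be the length of the walk of $v$, and take
$g\colon Z_{v0}\to Z_w$. Apply Lemma~\ref{le:tower}(2) to the
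restriction of $g$ to stage $r+1$. By Lemma~\ref{le:nil}(1) we have
$\eps(\gamma_0)=\dots=\eps(\gamma_r)$. This scalar is zero, since
$\gamma_re$ factors through $e'$. Hence $gf_{v0}=f_w\gamma_0$ belongs to
$f_w\rad\End(U)$. This subspace does not contain $f_w$, because
$f_w\ne0$. So Lemma~\ref{le:tree} applies.
\end{proof}

\begin{proposition}\label{pr:local}
Let $\calT$ be scattered and $U$ an indecomposable presilting object.
Then $U$ is exceptional or $\End^*(U)\cong k[x]/(x^2)$.
\end{proposition}

\begin{proof}
The ideal $J:=\rad\End(U)\oplus\End^{<0}(U)$ of $\End^*(U)$ is nilpotent
and has codimension one. Suppose that $\dim_kJ\ge2$. In the lowest
degree occurring in $\End^*(U)$ we find $0\ne z\in J$ with $Jz=0=zJ$.
Choose a homogeneous $x\in J\setminus kz$, and put $c_0:=(x,z)$ and
$c_1:=(z)$. In any concatenation, one of any two consecutive terms is
$z$. So it is admissible by \eqref{eq:degree}. If $\gamma x$ factors
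through $z$ for an automorphism $\gamma$, then $x\in\gamma^{-1}kz=kz$,
which is false. Now Lemma~\ref{le:walks} gives a dense chain.
\end{proof}

\begin{lemma}\label{le:oneway}
Let $\calT$ be scattered and $\{U,V\}$ a presilting set of two
non-isomorphic indecomposable objects, neither of which is exceptional.
Then $\Hom^*(U,V)=0$ or $\Hom^*(V,U)=0$.
\end{lemma}

\begin{proof}
Write $\End^*(U)=k[x]/(x^2)$ and $\End^*(V)=k[y]/(y^2)$, and suppose
that both spaces are non-zero. In their lowest degrees choose non-zero
elements $z\in\Hom^*(U,V)$ and $z'\in\Hom^*(V,U)$ with $zx=0=yz$ and
$z'y=0=xz'$. Fix $m>\max(-|x|,-|y|)$ and consider the walks
\[(x)\qquad\text{and}\qquad
(z',\underbrace{y,\ldots,y}_{m},z,\underbrace{x,\ldots,x}_{m}).\]
In any concatenation, consecutive terms compose to zero. Consider a
segment $e_{i+1},\ldots,e_j$ of length at least three. If $(U_j,U_i)$ is
$(U,V)$ or $(V,U)$, then the segment contains $z$ or $z'$, respectively.
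If it is $(U,U)$ or $(V,V)$, then the segment contains $x$ or $y$,
respectively, or else has length at least $m+2$. In each case the number
\eqref{eq:degree} is below the lowest degree of $\Hom^*(U_j,U_i)$. So
all concatenations are admissible.

Automorphisms of $U$ act on $x$ and $z'$ by scalars. If the degrees of
$x$ and $z'$ differ, then the one of larger degree does not factor
through the other. If they agree, then one of them does not factor
through the other by Lemma~\ref{le:nil}(2). Hence Lemma~\ref{le:walks}
applies to the two walks in a suitable order, a contradiction.
\end{proof}

\section{Zigzags}\label{se:zigzags}

The second criterion applies when morphisms go in one direction only.
Let $c\in\Hom^*(Y,E)$ and $c_i\in\Hom^*(Y_i,E)$ be homogeneous. We write
$\langle c\mid c_1,\ldots,c_s\rangle$ for the
$\End(E)$-$\End(Y)$-subbimodule of $\Hom^*(Y,E)$ generated by
\[\End^*(E)\,c+\sum_i c_i\Hom^*(Y,Y_i).\]

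\begin{proposition}\label{pr:zigzag}
Let $E$, $Y_0$, $Y_1$, $Y_2$ be indecomposable objects with
$\Hom^*(E,Y_i)=0$, and let $a_i,b_i\in\Hom^*(Y_i,E)$ be homogeneous.
Suppose that
\begin{equation}\label{eq:Z1}
a_i\notin\langle b_i\mid b_2\rangle,\quad
b_i\notin\langle a_i\mid a_2\rangle,\quad
a_2\notin\langle b_2\mid b_i\rangle,\quad
b_2\notin\langle a_2\mid a_i\rangle
\end{equation}
for $i=0,1$, and that
\begin{equation}\label{eq:Z2}
a_0\notin\langle b_0\mid b_2,a_1\rangle.
\end{equation}
Then $\calT$ has a dense chain.
\end{proposition}

\begin{proof}
For a word $w=w_1\cdots w_n$ put
$(i_1,\ldots,i_{2n}):=(w_1,2,w_2,2,\ldots,w_n,2)$. Form the diagram
\[E_0\xleftarrow{\alpha_1}X_1\xrightarrow{\beta_1}E_1
\xleftarrow{\alpha_2}X_2\xrightarrow{\beta_2}\cdots
\xleftarrow{\alpha_{2n}}X_{2n}\xrightarrow{\beta_{2n}}E_{2n}\]
in which $E_0=E$ and $E_j$, $X_j$, $\alpha_j$, $\beta_j$ are the shifts
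of $E$, $Y_{i_j}$, $a_{i_j}$, $b_{i_j}$ that make all arrows have degree
zero. Let $Z_w$ be a cone of the resulting morphism
$d\colon\bigoplus X_j\to\bigoplus E_j$, and let $f_w\colon E_0\to Z_w$
be the canonical map. The inclusions of diagrams show that $f_{w0}$ and
$f_{w1}$ factor through $f_w$.

Let $w=v1v'$ and $g\colon Z_{v0}\to Z_w$. We use primes for the diagram
of $w$ and no primes for that of $v0$. The two diagrams agree up to
$E_r$, where $r$ is twice the length of $v$. Since $\Hom^*(E,Y_i)=0$,
the morphism $g$ is part of a morphism of triangles $(\psi,\varphi,g)$.
The components $X_j\to E'_{j-1}$ and $X_j\to E'_j$ of the equation
$\varphi d=d'\psi$ read
\begin{align*}
\varphi_{j-1,j-1}\alpha_j+\varphi_{j-1,j}\beta_j
&=\alpha'_j\psi_{j,j}+\beta'_{j-1}\psi_{j-1,j},\\
\varphi_{j,j-1}\alpha_j+\varphi_{j,j}\beta_j
&=\beta'_j\psi_{j,j}+\alpha'_{j+1}\psi_{j+1,j},
\end{align*}
where the term with $\beta'_0$ is absent. For $1\le j\le r$,
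Lemma~\ref{le:nil}(1) and \eqref{eq:Z1} give
$\eps(\varphi_{j-1,j-1})=\eps(\psi_{j,j})=\eps(\varphi_{j,j})$. For
$j=r+1$ the first equation gives
$\varphi_{r,r}a_0\in\langle b_0\mid b_2,a_1\rangle$, so
$\eps(\varphi_{r,r})=0$ by \eqref{eq:Z2}. Therefore
$\eps(\varphi_{0,0})=0$.

The map $\Hom(E_0,\bigoplus E'_j)\to\Hom(E_0,Z_w)$ is bijective. Taking
the residue of the component $E_0\to E'_0$ thus defines a linear form on
$\Hom(E_0,Z_w)$. It sends $f_w$ to $1$, and we have shown that it kills
every $gf_{v0}$. Now apply Lemma~\ref{le:tree}.
\end{proof}

In the rest of this section we always take
$(Y_2,a_2,b_2):=(Y_1,a_1,b_1)$.

\begin{corollary}\label{co:exc}
Let $\calT$ be scattered, $E$ exceptional, and $\calS$ a thick
subcategory with $\Hom^*(E,\calS)=0$.
\begin{enumerate}
\item If $Y\in\calS$ is exceptional, then $\dim_k\Hom^*(Y,E)\le2$.
\item If $\Hom^*(-,E)|_\calS=F\oplus G$ as graded functors, then up to
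shift and isomorphism there is at most one indecomposable $Y\in\calS$
with $F(Y)\ne0\ne G(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise apply Proposition~\ref{pr:zigzag} with $Y_0=Y_1=Y$ and
three linearly independent homogeneous elements $a_0$, $a_1$ and
$b_0=b_1$.

(2) Given two such objects $Y_0$ and $Y_1$, choose non-zero homogeneous
$a_i\in F(Y_i)$ and $b_i\in G(Y_i)$. Then \eqref{eq:Z1} holds. By
Lemma~\ref{le:nil}(2), so does \eqref{eq:Z2}, possibly after
interchanging the indices.
\end{proof}

\begin{proposition}\label{pr:orth}
Under the assumptions of Lemma~\ref{le:oneway}, both $\Hom^*(U,V)$ and
$\Hom^*(V,U)$ are zero.
\end{proposition}

\begin{proof}
We may assume $\Hom^*(V,U)=0$. Suppose that $N:=\Hom^*(U,V)$ is
non-zero, with lowest degree $c$ and highest degree $d$. Let $x$ and $y$
be as before, and put $\mu:=1-|x|\ge1$ and $\nu:=1-|y|\ge1$. By
nilpotency there are $u\in N^d\setminus(Nx+yN)$ and $0\ne z\in N^c$ with
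$zx=0=yz$.

Let $E$ be the last object of a tower over the walk $(y)$. For
$n\in\{1,2\}$ let $Y=Z_n$ be the last object of a tower over the walk
consisting of $n$ copies of $x$. These objects are indecomposable,
$\Hom^*(E,Y)=0$, and there are canonical morphisms
\[V\xrightarrow{\iota}E\xrightarrow{\pi}\Sigma^\nu V,\qquad
U\xrightarrow{\iota}Y\xrightarrow{\pi}\Sigma^{n\mu}U.\]

We claim that $a:=\iota u\pi\in\Hom^{d+n\mu}(Y,E)$ is non-zero. Observe
that each element of $\Hom^l(Z_j,V)$ with $l\ge d+j\mu$ factors through
$\pi_j$, because $\Hom^l(Z_{j-1},V)=0$. If $a=0$, then $u\pi=yv$ with
$|v|\ge d+n\mu$, so $v=u'\pi$ for some $u'\in N$. Then
$u-yu'=v'\delta_n$ with $|v'|=d+n\mu-1\ge d+(n-1)\mu$. So $v'$ factors
through $\pi_{n-1}$ and $u-yu'\in Nx$, contrary to the choice of $u$.

Next we find $b\in\Hom^{c-\nu}(Y,E)$ with $\pi b\iota=z$. As $yz=0$, we
have $z=\pi\tilde z$ for some $\tilde z\in\Hom^{c-\nu}(U,E)$. The space
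$\Hom^l(U,E)$ vanishes for $l<c-\nu$, and composition with $\pi$ is
injective on it for $l=c-\nu$. The obstruction to extending $\tilde z$
to $Z_1$ is $\tilde zx$, and it vanishes since $zx=0$. The obstruction
to extending further to $Z_2$ has degree $c-\nu+1-2\mu$, so it vanishes
too.

Let $(Y_i,a_i,b_i)$, $i=0,1$, be the triples obtained from the two
values $n_i$ of $n$. The highest degree in $\Hom^*(U,Y_i)$ is $0$, and
the highest degree in $\Hom^*(Y_i,E)$ is $d+n_i\mu$. So $Y_1$ is not a
shift of $Y_0$. By Lemma~\ref{le:nil}(2) we may number the triples so
that $a_0$ is not in the span of $\End(E)a_1\Hom^*(Y_0,Y_1)$.

The degrees in $\End^*(E)$ are at most $\nu$, and those in
$\Hom^*(Y_i,Y_j)$ are at most $n_i\mu$. Hence all degrees in
$\langle b_i\mid b_j\rangle$ are smaller than $|a_i|$. This gives
\eqref{eq:Z2} and the conditions on the $a_i$ in \eqref{eq:Z1}. Finally,
$\pi\End(E)\iota\subseteq\Hom^\nu(V,V)=0$, and likewise
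$\pi\End(Y_i)\iota=0$. Thus $\pi g\iota=0$ for all
$g\in\langle a_i\mid a_j\rangle$, whereas $\pi b_i\iota=z\neq0$. So
Proposition~\ref{pr:zigzag} yields a dense chain, a contradiction.
\end{proof}

\section{Graded quivers and their extensions}\label{se:quivers}

Let $Q$ be a finite connected quiver whose arrows have integer degrees.
We view $kQ$ as a dg algebra with zero differential, and write
$\calD(Q)$ for the derived category of dg modules with finite
dimensional total cohomology. If the underlying graph is a cycle, let
$\omega$ be the absolute value of the difference between the total
degrees of the clockwise and of the anticlockwise arrows. For a tree put
$\omega:=0$. We call $Q$ \emph{affine} if it is an acyclic quiver of
Euclidean type, or an oriented cycle (possibly a loop) with
$\omega\ne0$. When $\omega=0$ we take the grading to be trivial, as we
may by shifting the indecomposable projectives. Then
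$\calD(Q)=\calD^b(\mod kQ)$.

We recall the structure of $\calD(Q)$. Each dg module is isomorphic in
the derived category to its cohomology, and taking cohomology is a full
functor to graded modules \cite[Theorem~3.1]{KYZ}. For graded modules
$X$ and $Y$, with $X$ finite dimensional, we have
\[\Hom^*(X,Y)=\Hom_{kQ}(X,Y)\oplus\Ext^1_{kQ}(X,Y),\]
where the internal degrees of the second summand are raised by one
\cite[Theorem~5.1]{KY}. So total dimensions can be computed from the
underlying ungraded modules. If $\omega\ne0$, then graded modules are
representations of $\omega$ copies of the universal cover of $Q$, which
has type $\bbA_\infty^\infty$. The indecomposable objects of $\calD(Q)$
are then the string modules, each with a grading that is unique up to
shift.

Let $Q$ be affine and consider a tube of rank $p$ of gradable regular
modules. For an oriented cycle this means the tube of nilpotent modules.
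The tube is covered by the linearly oriented quiver of type
$\bbA_\infty^\infty$. Write $[i,j]$ for the interval representation of
that quiver with socle at $i$ and top at $j$. The spaces $\Hom$ and
$\Ext^1$ between intervals have dimension at most one, and
\begin{equation}\label{eq:intervals}
\begin{aligned}
\Hom([i,j],[i',j'])\ne0&\iff i\le i'\le j\le j',\\
\Ext^1([i,j],[i',j'])\ne0&\iff i'\le i-1\le j'\le j-1.
\end{aligned}
\end{equation}
Up to shift, the indecomposable objects of $\calD(Q)$ in the tube are
the push-downs $R[i,j]$ of the intervals. We have
$R[i+p,j+p]\cong\Sigma^{\pm\omega}R[i,j]$, and a decomposition
\begin{equation}\label{eq:cover}
\Hom^*(R[i,j],R[i',j'])=\bigoplus_{m\in\bbZ}\;\bigoplus_{l=0,1}
\Ext^l([i+mp,j+mp],[i',j'])
\end{equation}
which is compatible with composition. The summand indexed by $(m,l)$ has
degree $l\mp m\omega$. For an oriented cycle these formulas also hold
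with $j'=\infty$, where $R[i',\infty]$ is the graded injective envelope
of $R[i',i']$.

We also use the following facts about weighted projective lines
\cite{GL1}, \cite[\S9]{GL2}.
\begin{enumerate}
\item[(W1)] Up to tilting equivalence, the categories $\calD^b(\mod kQ)$
with $Q$ acyclic Euclidean are the categories $\calD^b(\coh\bbX)$ with
$\bbX$ domestic. Up to shift, regular modules correspond to sheaves of
finite length and the other indecomposable modules to vector bundles.
\item[(W2)] A simple sheaf $S$ at a point of weight at least two is
exceptional. The objects $X$ with $\Hom^*(S,X)=0$ form the derived
category of the line on which this weight is lowered by one.
\item[(W3)] Every non-domestic weight type is tubular or can be lowered
to a tubular one. A line of tubular type is derived equivalent to a
tubular algebra.
\end{enumerate}

\begin{lemma}\label{le:upper}
If $Q$ is Dynkin or affine, then $\KGdim\Ab(\calD(Q))\le2$. Equality
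holds if $Q$ is affine with $\omega=0$.
\end{lemma}

\begin{proof}
Let $Q$ be acyclic. Then $kQ$ generates $\calD(Q)$. As in
\cite[\S2]{BK}, the dimension in question is that of the lattice of
finitely generated subfunctors of $H^0$. Such a subfunctor is given by a
graded module with a chosen element of degree zero. Inclusions
correspond to homomorphisms preserving the chosen elements, sums to
direct sums, and intersections to pushouts. If an ungraded homomorphism
preserves the chosen elements, then so does its component of degree
zero. Hence forgetting the grading embeds our lattice into that of the
finitely generated subfunctors of the forgetful functor on $\mod kQ$.
For the trivial grading this embedding is bijective. The latter lattice
has finite length in the Dynkin case, and dimension $2$ in the Euclidean
case \cite{Ge1}.

If $Q$ is an oriented cycle, split one vertex into two and join them by
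an arrow of degree zero pointing against the cycle. The new quiver $Q'$
is acyclic, and $\calD(Q)$ is the thick subcategory of $\calD(Q')$ on
whose cohomology the new arrow is invertible. Passing to a thick
subcategory does not increase the dimension \cite[\S7]{BK}.
\end{proof}

For the rest of this section, $\calS\simeq\calD(Q)$ is a thick
subcategory of $\calT$, with $Q$ Dynkin or affine, and $E\in\calT$ is an
exceptional object with
\[\Hom^*(E,\calS)=0\qquad\text{and}\qquad\Hom^*(\calS,E)\ne0.\]

\begin{lemma}\label{le:glue}
There is a graded $kQ$-module $M\ne0$ with $\RHom(-,E)\cong\RHom(-,M)$
on $\calS$. It is a finite direct sum of finite dimensional
indecomposable modules and, if $Q$ is an oriented cycle, shifts of
modules $R[i,\infty]$. Up to $\simeq$, the category $\thick(\calS,E)$
depends only on $Q$ and $M$.
\end{lemma}

\begin{proof}
The simple modules at the vertices are compact in the derived category
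of $kQ$, and they generate $\calD(Q)$. So the localising subcategory
they generate is equivalent to the derived category of dg modules over
$\calD(Q)$ \cite[\S4]{Ke}. This gives a module $M$ which is the union of
its finite dimensional submodules. Its socle is finite dimensional,
since $\Hom^*(S,E)$ is so for each simple $S$. Thus the graded dual of
$M$ is finitely generated, and $M$ has the stated form.

If $G$ generates $\calS$, then the dg endomorphism algebra of
$G\oplus E$ is quasi-isomorphic to the triangular matrix algebra with
entries $\RHom(G,G)$, $\RHom(G,M)$ and $k$. This proves the last claim;
see also \cite[\S3]{Or}.
\end{proof}

We call $M$ the \emph{gluing module}. It may be replaced by a shift, or
by its image under a dg autoequivalence.

\begin{lemma}\label{le:simple}
If $\calT$ is scattered and $Q$ is affine, then $M$ is simple regular.
\end{lemma}

\begin{proof}
\textit{Step 1: if $Q$ is acyclic, then $M$ is regular.} Apply (W1) to
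the underlying ungraded modules. A non-regular summand of $M$
corresponds to a vector bundle $W$, and there is a line bundle $L$ with
$\dim_k\Hom(L,W)\ge3$. Line bundles correspond to preprojective or
preinjective indecomposable modules. These are gradable and give
exceptional objects of $\calS$. This contradicts
Corollary~\ref{co:exc}(1).

\textit{Step 2: $M$ is indecomposable.} Suppose that $M_1\oplus M_2$ is
a direct summand, with $M_1$ and $M_2$ indecomposable. By
Corollary~\ref{co:exc}(2) it suffices to find, up to shift, infinitely
many indecomposable $Y$ with $\Hom^*(Y,M_1)\ne0\ne\Hom^*(Y,M_2)$. If
$M_1$ and $M_2$ are shifts of $R[i,j]$ and $R[i',j']$ for the same tube,
where $j$ and $j'$ may be infinite, take $Y=R[s,i]$ with $s\ll0$ and $s$
congruent to $i'+1$ modulo $p$. Otherwise $Q$ is acyclic and the two
modules correspond to sheaves at different points. Then there are
infinitely many line bundles which map onto the socles of both.

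\textit{Step 3: $M$ has regular length one.} Otherwise, after
renumbering and shifting, $M=R[1,\ell]$ with $2\le\ell\le\infty$. Choose
a multiple $N\ge3p$ of $p$, with $N\ge\ell$ if $\ell$ is finite. Put
\[I_0:=[2-N,2],\qquad I_1:=[2-2N,2],\qquad I_2:=[3-N,1].\]
If $\ell$ is finite, consider their translates
\[J_0:=[2,N+2],\qquad J_1:=[2,2N+2],\qquad J_2:=[3,N+1].\]
If $\ell=\infty$, let $J_i$ be the translate of $I_i$ by $p$. Let $Y_i$
be the push-down of $I_i$. By \eqref{eq:intervals}, the intervals $I_i$
and $J_i$ contribute one-dimensional summands $ku_i$ and $kv_i$ to the
decomposition \eqref{eq:cover} of $\Hom^*(Y_i,M)=\Hom^*(Y_i,E)$.

If $\ell$ is finite, then $|v_i|-|u_i|=1\pm m\omega$ for some $m\ge3$.
If $\ell=\infty$, then $|v_i|-|u_i|=\pm\omega$ and $\omega\ne0$. So
$|u_i|\ne|v_i|$ in both cases. Moreover, \eqref{eq:intervals} gives
$\Ext^*(I_0,I_1)=0$ and, for $i=0,1$,
\[\Ext^*(I_i,I_2)=\Ext^*(I_2,I_i)=\Ext^*(J_i,J_2)=\Ext^*(J_2,J_i)=0.\]
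Put $(a_i,b_i):=(u_i,v_i)$ for $i=0,1$, and $(a_2,b_2):=(v_2,u_2)$.
Recall that $\End^*(E)=k$ and that \eqref{eq:cover} is compatible with
composition. It follows that in each of the conditions \eqref{eq:Z1} and
\eqref{eq:Z2}, the projection onto the summand spanned by the element on
the left kills the bimodule on the right. So
Proposition~\ref{pr:zigzag} gives a dense chain, a contradiction.
\end{proof}

\begin{proposition}\label{pr:affine}
If $\calT$ is scattered and $Q$ is affine, then
$\thick(\calS,E)\simeq\calD(Q')$ for an affine quiver $Q'$. If $Q$ is an
oriented cycle, then so is $Q'$.
\end{proposition}

\begin{proof}
We exhibit a known category with the same gluing module and apply
Lemma~\ref{le:glue}.

\textit{Case $\omega=0$.} Identify $\calS$ with $\calD^b(\coh\bbX)$. By
Lemma~\ref{le:simple} we may take $M$ to be a simple sheaf at a point
$\lambda$. Let $\bbX'$ arise by raising the weight of $\lambda$ by one.
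Take a simple sheaf $S$ on $\bbX'$ at $\lambda$ and its almost split
sequence $0\to\tau S\to M'\to S\to0$. Under (W2), $M'$ is a simple sheaf
on $\bbX$ at $\lambda$. By Serre duality $\Hom^*(-,\tau S)$ vanishes on
$\calD^b(\coh\bbX)$, so $M'$ is the gluing module of $S$. Line bundle
twists permute the simple sheaves at $\lambda$ transitively. Hence
$\thick(\calS,E)\simeq\calD^b(\coh\bbX')$. By (W2), (W3) and
Lemma~\ref{le:wild} the line $\bbX'$ is domestic, and (W1) applies.

\textit{Case $\omega\ne0$.} Each arrow $\alpha\colon s\to t$ induces, up
to shift, an epimorphism $I(t)\to I(s)$ of indecomposable graded
injective modules. Its kernel $K_\alpha$ is a simple regular string
module, and all simple regular string modules arise in this way; see
\cite[\S3]{BR}. For an oriented cycle, $K_\alpha$ is the simple module
at $t$. So we may assume $M=K_\alpha$. Up to shift,
$\RHom(X,K_\alpha)$ is dual to the cone of
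$X_\alpha\colon X_s\to X_t$.

Let $Q'$ arise by subdividing $\alpha$ into $s\to v\to t$, where the
first arrow has the degree of $\alpha$ and the second has degree zero.
The simple module $S_v$ is exceptional. We have $\Hom^*(S_v,X)=0$ if and
only if $X_v\to X_t$ is a quasi-isomorphism, and these objects form a
copy of $\calD(Q)$. Up to shift, $\RHom(X,S_v)$ is dual to the cone of
$X_s\to X_v$. So the gluing module of $S_v$ is a shift of $K_\alpha$,
and $\thick(\calS,E)\simeq\calD(Q')$.
\end{proof}

\begin{proposition}\label{pr:dynkin}
If $\calT$ is scattered and $Q$ is Dynkin, then one of the following
holds.
\begin{enumerate}
\item $\thick(\calS,E)\simeq\calD(Q')$ with $Q'$ Dynkin or affine.
\item There is an indecomposable $Y\in\calS$ such that
$\thick(Y,E)\simeq\calD(Q')$ for a graded Kronecker quiver $Q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M$ is indecomposable. After applying a power of the
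Auslander--Reiten translation of $\calD(Q)$, it is a projective module.
Then $kQ\oplus E$ is a tilting object of $\thick(\calS,E)$ whose
endomorphism algebra is the path algebra of a tree. This tree is not
wild by Lemma~\ref{le:wild}, so (1) holds.

Now let $M_1\oplus M_2$ be a summand of $M$, with $M_1$ and $M_2$
indecomposable. The Euler form gives non-zero linear forms
$\chi_i:=\chi(-,M_i)$ on $K_0(\calS)\otimes\mathbb{R}$. Let $\Phi_i$ be
the set of roots on which $\chi_i$ does not vanish. The span of $\Phi_1$
is stable under every reflection $s_\gamma$: either $\gamma\in\Phi_1$,
or $s_\gamma$ fixes $\chi_1$. As the root system is irreducible,
$\Phi_1$ spans the whole space. So there are $\alpha\in\Phi_1$ and
$\beta\in\Phi_2$ which are not orthogonal, and one of $\alpha$, $\beta$,
$s_\alpha(\beta)$ lies in $\Phi_1\cap\Phi_2$. This root is the class of
an indecomposable, hence exceptional, object $Y$ with
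$\dim_k\Hom^*(Y,E)\ge2$. Equality holds by Corollary~\ref{co:exc}(1),
which gives (2).
\end{proof}

\section{The classification}\label{se:class}

In this section we assume in addition that $H^nA=0$ for $n>0$. Then
$\calT=\per A$ is generated by a finite presilting set of indecomposable
objects. We call $\calT$ \emph{connected} if it is non-zero and is not a
product of two non-zero triangulated categories.

An \emph{exceptional sequence} is a sequence $(E_1,\ldots,E_m)$ of
exceptional objects with $\Hom^*(E_j,E_i)=0$ for $i<j$. We call it a
\emph{complement} of a thick subcategory $\calS$ if
$\Hom^*(E_i,\calS)=0$ for all $i$ and
$\calT=\thick(\calS,E_1,\ldots,E_m)$. By mutations \cite{Bo1}, any
subsequence can be moved to the front. This changes the other terms, but
not the thick subcategory generated by the sequence. In particular,
$\thick(\calS,E_i)$ then has a complement of length $m-1$.

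The next lemma is a case of silting reduction \cite{AI}.

\begin{lemma}\label{le:reduce}
There is a presilting set $\{U_1,\ldots,U_t\}$, $t\ge0$, of pairwise
non-isomorphic, non-exceptional indecomposable objects such that
$\thick(U_1,\ldots,U_t)$ has a complement.
\end{lemma}

\begin{proof}
We use induction on the size of a generating presilting set of pairwise
non-isomorphic indecomposable objects. If no member is exceptional, take
the empty complement. Otherwise let $E$ be an exceptional member. For
each other member $U$, let $U'$ be the cone of the evaluation map
$\Hom^*(E,U)\otimes_kE\to U$. The objects $U'$ generate
$\calT':=\{X\mid\Hom^*(E,X)=0\}$. As $\Hom^*(E,U)\otimes_kE$ is a sum of
objects $\Sigma^iE$ with $i\ge0$, the map
\[\Hom^n(V,U)\to\Hom^n(V,U')\cong\Hom^n(V',U')\]
is surjective for $n\ge0$ and all members $U,V\ne E$. So the $U'$ form a
presilting set, and each $\End(U')$ is local or zero. Apply the
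induction hypothesis to $\calT'$ and append $E$ to the complement.
\end{proof}

\begin{theorem}\label{th:dg}
Let $A$ be a dg $k$-algebra whose cohomology is finite dimensional and
vanishes in positive degrees. If $\calT=\per A$ is connected, then the
following are equivalent.
\begin{enumerate}
\item $\KGdim\Ab(\calT)\le2$.
\item $\KGdim\Ab(\calT)\ne\infty$.
\item $\calT$ is scattered.
\item $\calT\simeq\calD(Q)$ for a graded quiver $Q$ which is Dynkin or
affine.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemmas~\ref{le:dense} and~\ref{le:upper}, it remains to show
that (3) implies (4). Choose $U_1,\ldots,U_t$ as in
Lemma~\ref{le:reduce}.

\textit{Case $t=0$.} Here $\calT$ is generated by an exceptional
sequence. Consider the thick subcategories $\calS\simeq\calD(Q)$, with
$Q$ Dynkin or affine, which have a complement. The first term of the
sequence generates one of them. Choose $\calS$ with $Q$ affine if this
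is possible and, subject to that, with a complement of minimal length.

Suppose that the complement is not empty. As $\calT$ is connected, it
has a term $E$ with $\Hom^*(\calS,E)\ne0$. If $Q$ is affine, then
Proposition~\ref{pr:affine} contradicts minimality. So $Q$ is Dynkin,
and our choice excludes case (1) of Proposition~\ref{pr:dynkin}. In case
(2), the object $Y$ is an iterated Auslander--Reiten translate of an
indecomposable projective module. So it belongs to an exceptional
sequence generating $\calS$. Hence $(Y,E)$ is a subsequence of an
exceptional sequence generating $\calT$, and $\thick(Y,E)$ has a
complement. Since a graded Kronecker quiver is affine, this again
contradicts our choice. Thus $\calS=\calT$.

\textit{Case $t\ge1$.} By Proposition~\ref{pr:local} we have
$\End^*(U_1)\cong k[x]/(x^2)$ with $|x|\le0$. Every strictly unital
minimal $A_\infty$-structure on this algebra has vanishing higher
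products for degree reasons; compare \cite[\S2]{KYZ}. The simple module
over a loop of degree $1-|x|$ has the same graded endomorphism algebra.
So $\thick(U_1)$ is of the form $\calD(Q)$ for this loop. Put
$\calR:=\thick(U_2,\ldots,U_t)$. By Proposition~\ref{pr:orth} we have
$\Hom^*(U_1,\calR)=0$.

Consider the thick subcategories $\calS\simeq\calD(Q)$ containing $U_1$
such that $Q$ is an oriented cycle with $\omega\ne0$,
$\Hom^*(\calS,\calR)=0$, and $\thick(\calR,\calS)$ has a complement. We
have just found one. Choose one with a complement of minimal length. By
Proposition~\ref{pr:affine}, $\Hom^*(\calS,E)=0$ for each term $E$ of
this complement. We shall show that $\Hom^*(\calR,\calS)=0$. Then
$\calS$ is a direct factor of $\calT$, and so $\calS=\calT$.

Let $p$ be the length of the cycle. By \eqref{eq:intervals} and
\eqref{eq:cover}, the graded space $\End^*(R[i,j])$ depends only on the
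length $j-i+1$, and it has dimension two precisely when this length is
$p$. Hence each $Y=R[i,i+p-1]$ is, like $U_1$, presilting and not
exceptional. Fix $l\ge2$. Since $\Hom^*(Y,U_l)=0$, the set
$\{U_l,\Sigma^nY\}$ is presilting for $n\gg0$. So $\Hom^*(U_l,Y)=0$ by
Proposition~\ref{pr:orth}. The cones of $R[i,i]\to R[i,i+p]$ and
$R[i,i+p]\to R[i+p,i+p]$ are shifts of such objects $Y$. Therefore
\[\Hom^*(U_l,R[i,i])\cong\Hom^*(U_l,R[i+p,i+p])
\cong\Hom^*(U_l,\Sigma^{\pm\omega}R[i,i])\]
as graded spaces. They are finite dimensional and $\omega\ne0$, so they
vanish. The objects $R[i,i]$ generate $\calS$, and we are done.
\end{proof}

Recall that $\Lambda$ is \emph{derived discrete} if the sequence
$(\dim_kH^nX)_{n\in\bbZ}$ determines an indecomposable perfect complex
$X$ up to finitely many isomorphism classes; see \cite{Vo} and
\cite[\S1]{BK}.

\begin{lemma}\label{le:discrete}
If $\calD^b(\proj\Lambda)\simeq\calD(Q)$ for an affine quiver $Q$ with
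$\omega\ne0$, then $\Lambda$ is derived discrete.
\end{lemma}

\begin{proof}
Consider the indecomposable objects $X$ for which $\Hom^*(\Lambda,X)$ is
concentrated in a given finite set of degrees. Each object $G$ lies in
$\thick(\Lambda)$, so $\Hom^*(G,X)$ is concentrated in a finite set of
degrees independent of $X$.

If $Q$ is acyclic, take $G=kQ$. Then the $X$ are interval
representations supported on a fixed finite part of the covering quiver,
so there are finitely many. If $Q$ is an oriented cycle, take
$G=\bigoplus_{s=1}^pR[s,s]$ and write $X\cong\Sigma^nR[i,j]$ with
$0\le n<\omega$. The intervals $[i,i]$ and $[j+1,j+1]$ contribute to
$\Hom^*(G,X)$ in \eqref{eq:cover}. The degrees of these contributions
bound $|i|$ and $|j|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (1) and (2) are contained in the Main Theorem of \cite{BK}, and
(3) follows from Lemma~\ref{le:upper}. For (4), suppose that
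$\KGdim\calC\ne\infty$. By Theorem~\ref{th:dg} we have
$\calD^b(\proj\Lambda)\simeq\calD(Q)$ with $Q$ Dynkin or affine. If
$\omega=0$, then $\Lambda$ is derived equivalent to $kQ$, so it is
piecewise hereditary of Dynkin or Euclidean type. If $\omega\ne0$, then
$\Lambda$ is derived discrete by Lemma~\ref{le:discrete}.
\end{proof}

\section{Concluding remarks}\label{se:final}

Let $\umod\hat\Lambda$ be the stable module category of the repetitive
algebra of $\Lambda$. Bobi\'nski and Krause \cite[\S7]{BK} ask whether
$\calD^b(\mod\Lambda)$ and $\umod\hat\Lambda$ always give the same
Krull--Gabriel dimension. The answer is affirmative.

\begin{theorem}
For every finite dimensional $k$-algebra $\Lambda$ we have
\[\KGdim\Ab(\calD^b(\mod\Lambda))=\KGdim\Ab(\umod\hat\Lambda).\]
For connected $\Lambda$ the common value is $0$ if $\Lambda$ is
piecewise hereditary of Dynkin type. It is $2$ if $\Lambda$ is any other
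derived discrete algebra or is piecewise hereditary of Euclidean type,
and it is $\infty$ otherwise.
\end{theorem}

\begin{proof}
We may assume that $\Lambda$ is connected. The derived discrete algebras
are treated in \cite[\S7]{BK}. By \cite{Ha} there are full embeddings
\[\calD^b(\proj\Lambda)\subseteq\calD^b(\mod\Lambda)
\subseteq\umod\hat\Lambda,\]
which are equivalences when $\gldim\Lambda<\infty$. So the Euclidean
case follows from part (3) of the Main Theorem. For the remaining
algebras, $\calD^b(\proj\Lambda)$ has a dense chain by part (4) and
Theorem~\ref{th:dg}. Then so do the two larger categories, and
Lemma~\ref{le:dense} applies.
\end{proof}

The corresponding statement for module categories is false: domestic
string algebras realise every finite Krull--Gabriel dimension
$n\ge2$; see \cite{LPP}. By the Main Theorem, no value strictly between
$2$ and $\infty$ occurs for perfect complexes.

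\end{document}
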